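# An equation of motion for geodesics in the directed landscape, and the law of the coalescence time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu, Quastel and Xian proved an integration-by-parts formula for the KPZ fixed point with smooth data. It expresses a coalescence probability as the derivative of a covariance. We extend it to the whole directed landscape, with upper semicontinuous boundary data and a smooth test function of time. The new formula records when two geodesics meet and when they separate. It gives the distribution of the coalescence time for arbitrary data, and shows that minus the derivative of the Airy₂ covariance is a mean overlap of geodesics. For semi-infinite geodesics started at distance $r$, we express the law of the coalescence time $\tau_r$ through the two-point distribution of the stationary Airy process. We also prove that $\mathbb P(\tau_r>t)\sim\frac{16}{9}\sigma^2rt^{-2/3}$, where $\sigma^2$ is the second moment of the Prähofer–Spohn scaling function.

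## 1. Introduction

### Known results

Let $\mathcal L$ be the directed landscape [DOV]. For a terminal reward $f$, set
$$h(x)=\max_y\{\mathcal L(x,0;y,1)+f(y)\}.$$
Let $\pi_x$ be the optimal path from $(x,0)$. Let $\tau_{x,x'}$ be the first meeting time of $\pi_x$ and $\pi_{x'}$, equal to $\infty$ if they do not meet.

Gu, Quastel and Xian [GQX] proved the following for $f\in C_c^1$. If $F=F(h(x_1),\dots,h(x_n))$, then for almost every $x$,
$$\partial_x\mathbb E[Fh(x)]=\mathbb E[Ff'(\pi_x(1))]+\sum_j\operatorname{sgn}(x_j-x)\,\mathbb E[\partial_jF\,\mathbf 1\{\tau_{x,x_j}\le1\}].\tag{1}$$
(They use spatial averages of $h$ in place of point values.) For $f=0$ and $x>0$ this gives $-\partial_x\operatorname{Cov}(h(0),h(x))=\mathbb P(\tau_{0,x}\le1)$. Related identities for the KPZ equation and the O'Connell–Yor polymer are in [GQ, RSZZ].

R. Zhang [Z] independently proved the covariance identity for flat and Brownian $f$. He also studied the coalescence time $\tau_r$ of two semi-infinite geodesics started at distance $r$. He wrote its distribution function as a derivative, in the strength of the noise, of a variance for non-stationary Brownian data. He proved that $\mathbb P(\tau_r>t)\sim\lambda rt^{-2/3}$, where $\lambda\in(0,\infty)$ is an expected count that is not evaluated. The exponent $2/3$ goes back to [P16, BSS] for lattice models.

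These landscape identities concern special data, and only the event of meeting by the final time. We remove both restrictions and compute $\lambda$.

### The general identity

A *passage problem* $P=(g,s;f,t)$ consists of times $s<t$ and upper semicontinuous functions $g,f:\mathbb R\to[-\infty,\infty)$, neither identically $-\infty$, such that for some $c,C>0$,
$$g(x)+f(y)-\frac{(x-y)^2}{t-s}\le C-c(x^2+y^2).\tag{2}$$
Its value is
$$H=\max_{x,y}\{g(x)+\mathcal L(x,s;y,t)+f(y)\}.$$
Its optimal path $\Gamma:[s,t]\to\mathbb R$ is almost surely unique (Lemma 5). A fixed endpoint is encoded by a reward equal to $0$ at one point and $-\infty$ elsewhere.

Let $\Gamma,\Gamma'$ be geodesics, each unique between its endpoints, with common time interval $[p,q]$. The set of times at which they agree is empty or an interval $[\tau^-,\tau^+]$. For $\phi\in C^\infty(\mathbb R)$ define
$$\omega_\phi(\Gamma',\Gamma)=\phi(\tau^-)\operatorname{sgn}(\Gamma'(p)-\Gamma(p))+\phi(\tau^+)\operatorname{sgn}(\Gamma'(q)-\Gamma(q))$$
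if they meet, and $\omega_\phi=0$ otherwise. Here $\operatorname{sgn}0=0$. Call the pair *$\phi$-regular* if, at each $r\in\{p,q\}$, either $\Gamma(r)\ne\Gamma'(r)$ or $\phi(r)=0$. Pairs with no common time are regular. Integrals such as $\int\phi'\,d\Gamma$ against continuous functions are defined by integration by parts.

**Theorem 1.** *Let $\phi\in C^\infty(\mathbb R)$, and let $P_0,\dots,P_n$ be passage problems on arbitrary time intervals. With $P_0=(g,s;f,t)$, let $H_0^a$ and $\Gamma_0^a$ be the value and optimal path of*
$$P_0^a=\big(g(\cdot-a\phi(s)),s;\ f(\cdot-a\phi(t)),t\big).$$
*Suppose that, for almost every $a\in[a_0,a_1]$, each pair $(\Gamma_j,\Gamma_0^a)$ with $j\ge1$ is almost surely $\phi$-regular. Let $\Phi=\Phi(H_0^a,H_1,\dots,H_n)$ be $C^2$, with derivatives of polynomial growth. Then*
$$\mathbb E\Phi\Big|_{a=a_0}^{a=a_1}=\int_{a_0}^{a_1}\mathbb E\Big[-2\,\partial_0\Phi\int_s^t\phi'\,d\Gamma_0^a+\sum_{j=1}^n\partial_0\partial_j\Phi\;\omega_\phi(\Gamma_j,\Gamma_0^a)\Big]da.\tag{3}$$

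If $\phi(s)=\phi(t)=0$, then $P_0^a=P_0$. Taking $\Phi=H_0F(H_1,\dots,H_n)$ gives
$$2\,\mathbb E\Big[F\int\phi'\,d\Gamma_0\Big]=\sum_j\mathbb E[\partial_jF\;\omega_\phi(\Gamma_j,\Gamma_0)].\tag{4}$$
This is an equation of motion. Tested against $F$, the acceleration of $\Gamma_0$ consists of impulses at the times when it joins or leaves the other geodesics.

### Consequences

**Theorem 2 (arbitrary data, all times).** *Let $f\not\equiv-\infty$ be upper semicontinuous, with $f(y)\le C+cy^2$ for some $c<1$. Let $F=F(h(x_1),\dots,h(x_n))$ be $C^2$, with derivatives of polynomial growth. Then $x\mapsto\mathbb E[Fh(x)]$ is $C^1$ off $\{x_1,\dots,x_n\}$. For such $x$ and every $t\in[0,1]$,*
$$t\,\partial_x\mathbb E[Fh(x)]=2\,\mathbb E[F(\pi_x(t)-x)]+\sum_j\operatorname{sgn}(x_j-x)\,\mathbb E[\partial_jF\,(t-\tau_{x,x_j})_+].\tag{5}$$
*In particular, for $x<x'$ and $0\le t<1$,*
$$\mathbb P(\tau_{x,x'}\le t)=\partial_x\operatorname{Cov}(h(x'),h(x))-2\,\partial_t^+\operatorname{Cov}(h(x'),\pi_x(t)).$$

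Differentiating (5) in $t$ gives a version of (1) at each time $t<1$, with twice the velocity of the geodesic in place of $f'$. Section 6 also derives (1) itself from our argument with $\phi\equiv1$.

Next let $c(x,y)=\operatorname{Cov}(\mathcal L(0,0;0,1),\mathcal L(x,0;y,1))$ be the covariance of the Airy sheet. Then $g_2(y)=c(0,y)$ is the covariance of the Airy₂ process.

**Corollary 3.** *Consider the geodesics from $(0,0)$ to $(0,1)$ and from $(x,0)$ to $(y,1)$.*

*(a) If $x,y>0$, they meet with probability $-\frac12(\partial_x+\partial_y)c(x,y)$.*

*(b) If $x\le0<y$, their mean overlap is $\mathbb E[\tau^+-\tau^-]=-g_2'(y-x)$. In particular, $g_2$ is nonincreasing and convex on $(0,\infty)$.*

For the last result, $\pi_x$ denotes the semi-infinite geodesic from $(x,0)$ in direction $0$, and $\tau_r=\tau_{0,r}$. Let $\mathcal A(x)=h(x)$, where $f$ is an independent two-sided Brownian motion of variance $2$ with $f(0)=0$. This is the stationary Airy process Airy$_{\rm stat}$, whose two-point distributions have explicit Fredholm determinant formulas [BFP, MQR]. Put
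$$K(r)=\int_{\mathbb R}\operatorname{Cov}\big(\mathcal A(x),(\mathcal A(x+r)-\mathcal A(x))^2\big)\,dx,\qquad\sigma^2=\mathbb E\,\pi_0(1)^2.$$

**Theorem 4.** *The integral defining $K$ converges absolutely, and $K\in C^1(0,\infty)$. For all $r,t>0$,*
$$\mathbb E[\tau_r\wedge t]=\tfrac t2\,K'(rt^{-2/3}).\tag{6}$$
*Moreover,*
$$\lim_{t\to\infty}t^{2/3}\,\mathbb P(\tau_r>t)=\tfrac{16}9\,\sigma^2r.\tag{7}$$

The law of $\tau_r$ has no atoms [Z], so (6) gives
$$\mathbb P(\tau_r>1)=\tfrac12K'(r)-\tfrac r3K''(r).$$
The density of $\pi_0(1)$ is the Prähofer–Spohn function $f_{\rm KPZ}$ [P22, RV]. Numerically $\sigma^2\approx0.5105$ [PS], so $\lambda\approx0.9076$.

Rahman and Virág [RV] asked for the law of the space-time point of coalescence. Formula (6) makes its time marginal explicit. We do not determine the joint law with the position.

**Method and credit.** The identity (1) comes from a rigid translation of the noise. We move the noise along an arbitrary vector field and identify the resulting extra term with $\int\phi'\,d\Gamma$. The cancellation by path exchange is taken from [RSZZ, GQX]; we exchange between the first and last meetings. The use of two-path passage times to control meetings in the scaling limit follows [Z].

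## 2. Inputs

**(F1)** [DOV, §10]. The landscape has independent increments over disjoint time intervals. Its law is invariant under translations, reflections and $1{:}2{:}3$ scaling. It is also invariant under the shears
$$\mathcal L(x,s;y,t)\mapsto\mathcal L(x+cs,s;y+ct,t)+2c(y-x)+c^2(t-s).$$
For each bounded time range there is a random $\Xi$, with all moments finite, such that
$$\Big|\mathcal L(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le\Xi\,(1+|x|+|y|).$$

**(F2)** [DOV, Lemma 13.2; DSV, Lemma 3.1]. Almost surely, geodesics exist between all endpoints. If the endpoints of a sequence of geodesics on $[s,t]$ converge, then a subsequence converges uniformly to a geodesic.

**(F3)** [SV]. Let $g\not\equiv-\infty$ be upper semicontinuous, with $g(x)\le C+cx^2$ and $c<1/(t-s)$. On compact intervals, the increments of $y\mapsto\max_x\{g(x)+\mathcal L(x,s;y,t)\}$ are absolutely continuous with respect to Brownian motion of variance $2$.

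Let $B_k$, $k\in\mathbb Z$, be independent standard two-sided Brownian motions. A path $\gamma$ from $(r,m)$ to $(r',n)$ is a sequence $r=z_{m-1}\le z_m\le\dots\le z_n=r'$. It occupies $I_k=[z_{k-1},z_k]$ on row $k$, and has weight
$$B(\gamma)=\sum_{k=m}^n\big(B_k(z_k)-B_k(z_{k-1})\big).$$
The maximal weight is $L(r,m;r',n)$. For fixed endpoints it is almost surely attained by a unique geodesic.

At scale $N$, the point $(x,s)$ corresponds to $(Ns+2N^{2/3}x,\lfloor Ns\rfloor)$. The *rescaled weight* of $\gamma$ is $N^{-1/3}(B(\gamma)-(r'-r)-(n-m))$. We write $\gamma_N\to\Gamma$ if the rescaled endpoints converge and $(z_k-k)/(2N^{2/3})-\Gamma(k/N)\to0$ uniformly in $k$, with $\Gamma$ extended by constants.

**(F4)** [DZ, Theorems 1.5–1.8]. Let $\mathcal L^{(2)}$ be the supremum of the total length of two paths on $[s,t]$ that have given weakly ordered endpoints and are disjoint on $(s,t)$. Almost surely, $\mathcal L^{(2)}$ is continuous and the supremum is always attained. There is a coupling in which, almost surely:

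- the rescaled one-path and disjoint two-path Brownian last passage values converge locally uniformly to $\mathcal L$ and $\mathcal L^{(2)}$;
- Brownian geodesics with converging rescaled endpoints converge to the landscape geodesic, whenever the latter is unique.

We work in this coupling.

**(F5)** [Ba, LR]. The last passage value $L$ across $n$ rows and horizontal length $\ell$ satisfies $\|L-2\sqrt{n\ell}\|_2\le C\ell^{1/2}n^{-1/6}$. Hence $\|L-n-\ell\|_2=O(N^{1/3})$ when $n\asymp N$ and $\ell-n=O(N^{2/3})$.

Two more inputs are stated in Section 7.

**Lemma 5.** *A passage problem almost surely has a unique optimal path $\Gamma$, and $\Gamma(r)$ has no atoms for $s<r<t$. Fix $x_0,y_0$ with $g(x_0)+f(y_0)$ finite. Then $|H|+\|\Gamma\|_\infty$ is bounded by a polynomial in $\Xi$, $|g(x_0)+f(y_0)|$ and the constant $C$ in (2).*

*Proof.* By (2) and (F1), the objective is at most $C-c(x^2+y^2)+\Xi(1+|x|+|y|)$. Comparing with its value at $(x_0,y_0)$ shows that the maximum is attained. It also bounds $H$ and all endpoints whose objective is within $1$ of the maximum. Applying (F1) to the two pieces of a geodesic from $(x,s)$ to $(y,t)$ gives
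$$\|\Gamma\|_\infty\le C_{s,t}(1+\Xi+|x|+|y|).\tag{8}$$

For $s<r<t$, the position $\Gamma(r)$ maximizes the sum of the optimal values before and after time $r$. These two functions are independent, and each is locally Brownian by (F3). Their sum therefore almost surely has a unique maximizer, which avoids any given point. Apply this at all rational $r$. ∎

We will apply Theorem 1 to random rewards independent of the relevant time strip, by conditioning. In each case the constant $c$ in (2) is deterministic and the quantities in Lemma 5 have all moments. The conditional identity can therefore be averaged.

## 3. Stability of meeting times

For two paths $\gamma,\gamma'$ in the Brownian model, let $M$ be the set of rows $k$ on which $I_k\cap I_k'=[\ell_k^-,\ell_k^+]$ is nonempty. Put $k_1=\min M$ and $k_2=\max M$, and define
$$\omega_\phi^N(\gamma',\gamma)=\phi(\ell_{k_1}^-/N)\operatorname{sgn}(z'_{k_1-1}-z_{k_1-1})+\phi(\ell_{k_2}^+/N)\operatorname{sgn}(z'_{k_2}-z_{k_2}).$$
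If $M$ is empty, set $\omega_\phi^N=0$.

**Lemma 6.** *Almost surely the following holds. Let $\Gamma,\Gamma'$ be geodesics, each unique between its endpoints, with common time interval $[p,q]$. Let $\gamma_N\to\Gamma$ and $\gamma_N'\to\Gamma'$ be either uniformly convergent landscape geodesics, or Brownian-model paths at scale $N$ with weights within $1$ of the maximum.*

*(i) If $\Gamma(r)=\Gamma'(r)$ for some $r\in(p,q)$, then for all large $N$ the paths $\gamma_N,\gamma_N'$ meet, at times tending to $r$.*

*(ii) If the pair $(\Gamma',\Gamma)$ is $\phi$-regular, then $\omega_\phi(\gamma_N',\gamma_N)$, respectively $\omega_\phi^N(\gamma_N',\gamma_N)$, converges to $\omega_\phi(\Gamma',\Gamma)$.*

*Proof.* (i) Suppose that, along a subsequence, the paths are disjoint on $[r-\delta,r+\delta]\subset(p,q)$. Their restrictions to this interval are optimal up to $o(1)$ in rescaled weight. By (F4), the value of $\mathcal L^{(2)}$ between the limiting endpoints of the restrictions equals the sum of the two one-path values.

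This value is attained. So there are geodesics between those endpoints that are disjoint on $(r-\delta,r+\delta)$. By uniqueness they are restrictions of $\Gamma$ and $\Gamma'$, a contradiction.

(ii) Every limit point of meeting times of $\gamma_N,\gamma_N'$ is a meeting time of $\Gamma,\Gamma'$. This settles the case where $\Gamma,\Gamma'$ do not meet. It also settles the case where they meet only at $p$ or only at $q$, because $\phi$ then vanishes there.

In the remaining case, (i) shows that the first and last meeting times converge to $\tau^-$ and $\tau^+$. Paths keep their order until they first meet. So the first sign converges if $\Gamma(p)\neq\Gamma'(p)$. If $\Gamma(p)=\Gamma'(p)$, its coefficient tends to $\phi(p)=0$. The last sign is treated in the same way. ∎

## 4. The identity for finitely many passage times

Let $u_i=(x_i,s_i;y_i,t_i)$ for $i$ in a finite set $I\sqcup J$. Call the indices in $I$ *fixed* and those in $J$ *moving*. For $j\in J$, let $c_j\in C^1(\mathbb R)$ and put
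$$u_j^a=(x_j+a\phi(s_j),s_j;\ y_j+a\phi(t_j),t_j).$$
Let $V^a$ be the vector with entries $\mathcal L(u_i)$ for $i\in I$ and $\mathcal L(u_j^a)+c_j(a)$ for $j\in J$. Denote the corresponding geodesics by $\Gamma_i$ and $\Gamma_j^a$.

**Proposition 7.** *Suppose that, for all but finitely many $a$, no space-time endpoint of a moving $u_j^a$ is an endpoint of a fixed $u_i$. Then for $\Phi\in C_b^2$,*
$$\mathbb E\Phi(V^a)\Big|_{a_0}^{a_1}=\int_{a_0}^{a_1}\mathbb E\Big[\sum_{j\in J}\partial_j\Phi\,\Big(c_j'(a)-2\int\phi'\,d\Gamma_j^a\Big)+\sum_{i\in I,\,j\in J}\partial_i\partial_j\Phi\;\omega_\phi(\Gamma_i,\Gamma_j^a)\Big]da.$$

*Proof.* Both sides are continuous in $a_0,a_1$ and additive over intervals. So we may assume that $[a_0,a_1]$ contains no exceptional value. For each $a$, the pairs $(\Gamma_i,\Gamma_j^a)$ are then almost surely regular, by Lemma 5. We may also assume that $\phi$ has compact support.

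**Step 1: a Gaussian computation.** Fix a large $N$ and $\beta>0$. Let $\psi_a$ be the flow on $\mathbb R$ of the vector field
$$v(z)=2N^{2/3}\phi(z/N).$$
Place all endpoints at scale $N$, and apply $\psi_a$ to the horizontal coordinates of the moving ones. After rescaling, these converge to the endpoints of $u_j^a$, uniformly for $a\in[a_0,a_1]$. In particular they differ from the fixed endpoints.

Define $V^{N,\beta,a}$ by replacing each landscape value in $V^a$ by the free energy
$$\beta^{-1}\log\int\exp\big(\beta\cdot\text{rescaled weight of }\gamma\big)\,d\gamma,$$
where $d\gamma$ is Lebesgue measure on the free coordinates $z_m,\dots,z_{n-1}$. We differentiate $\mathbb E\Phi(V^{N,\beta,a})$ in $a$. By the flow property we may take the current configuration as the reference one, and compute at $a=0$.

Let $\mathcal X$ be the disjoint union of the path simplices $\mathcal X_i$. After the substitution $\gamma\mapsto\psi_a\gamma$ in the moving integrals,
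$$\Phi(V^{N,\beta,a})=\Psi(X^a),\qquad\Psi(X)=\Phi\Big(\Big(\beta^{-1}\log\int_{\mathcal X_i}e^{\beta X}\Big)_{i}\Big).$$
Here $X^a$ is a continuous Gaussian field on $\mathcal X$. On a fixed path it is the rescaled weight. On $\mathcal X_j$ with $j\in J$, it is the rescaled weight of $\psi_a\gamma$ plus $c_j(a)+\beta^{-1}\sum_{k=m}^{n-1}\log\psi_a'(z_k)$. Let $b_a$ and $R_a$ be its mean and covariance.

Let $\mu_i$ be the probability measure on $\mathcal X_i$ with density proportional to $e^{\beta X}$. The derivatives of $\Psi$ are the signed measures
$$D\Psi=\sum_i\partial_i\Phi\,\mu_i,\qquad D^2\Psi=\sum_{i,j}\partial_i\partial_j\Phi\,\mu_i\otimes\mu_j+\beta\sum_i\partial_i\Phi\,(\operatorname{diag}\mu_i-\mu_i\otimes\mu_i).$$
In total variation they are bounded and depend continuously on $X\in C(\mathcal X)$. Gaussian interpolation gives
$$\mathbb E\Psi(X^a)-\mathbb E\Psi(X^0)=\int_0^1\mathbb E\big[D\Psi(X_\theta)(b_a-b_0)+\tfrac12D^2\Psi(X_\theta)(R_a-R_0)\big]d\theta,$$
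where $X_\theta$ is Gaussian with mean $\theta b_a+(1-\theta)b_0$ and covariance $\theta R_a+(1-\theta)R_0$.

The covariance $R_a$ is $N^{-2/3}$ times the total length of overlap of the two paths after moving. Its difference quotients in $a$ are therefore bounded. At $a=0$, its derivative $\dot R$ is $0$ for two fixed paths and $N^{-2/3}\int_{\gamma\cap\gamma'}v'$ for two moving paths. For $\gamma'$ fixed and $\gamma$ moving, it is
$$N^{-2/3}\sum_k\big[v(z_k)\mathbf 1\{z_k\in I_k'\}-v(z_{k-1})\mathbf 1\{z_{k-1}\in I_k'\}\big].\tag{9}$$
Formula (9) holds unless $I_k$ and $I'_k$ share an endpoint for some $k$, which is a Lebesgue-null set of pairs. Dominated convergence now gives
$$\frac d{da}\mathbb E\Psi=\mathbb E\big[D\Psi(\dot b)+\tfrac12D^2\Psi(\dot R)\big].$$

Define $Z(\gamma)=\frac12N^{-1/3}\sum_k\int_{I_k}v'\,dB_k$ on moving paths, and $Z=0$ on fixed paths. Gaussian integration by parts gives
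$$\mathbb E\,D\Psi(Z)=\tfrac12\mathbb E\,D^2\Psi(S),\qquad S(\gamma',\gamma)=\operatorname{Cov}(Z(\gamma),X^0(\gamma'))+\operatorname{Cov}(Z(\gamma'),X^0(\gamma)).$$
The kernel $\dot R-S$ vanishes when both paths are fixed or both are moving. For $\gamma'$ fixed and $\gamma$ moving, it is (9) minus $\frac12N^{-2/3}\sum_{k\in M}(v(\ell_k^+)-v(\ell_k^-))$. This equals
$$\Omega(\gamma',\gamma)=\sum_{k\in M}\big[\phi(\ell_k^-/N)\operatorname{sgn}(z_{k-1}'-z_{k-1})+\phi(\ell_k^+/N)\operatorname{sgn}(z_k'-z_k)\big].$$

**Step 2: exchange.** Swap $z_k$ and $z_k'$ for all $k_1\le k<k_2$. The paths meet on rows $k_1$ and $k_2$, so the result is an admissible pair with the same endpoints. This involution preserves Lebesgue measure and $B(\gamma)+B(\gamma')$, hence $\mu_i\otimes\mu_j$. It also preserves $M$ and every $\ell_k^\pm$. It reverses every sign in $\Omega$ except the first and the last. Therefore
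$$\mu_i\otimes\mu_j(\Omega)=\mu_i\otimes\mu_j(\omega_\phi^N).$$

For a path $\gamma$ from $(r,m)$ to $(r',n)$, let $B_\gamma(z)$ be the weight it collects up to horizontal position $z$. Set
$$Q_\gamma(w)=\frac{2(Nw-r)-B_\gamma(Nw)}{2N^{2/3}},\qquad r/N\le w\le r'/N.$$
On $\mathcal X_j$ we have $\dot b=c_j'-N^{-1/3}\int_r^{r'}v'+O_N(1/\beta)$. Thus $\dot b+Z=c_j'-2\int\phi'\,dQ_\gamma+O_N(1/\beta)$. We have shown
$$\frac d{da}\mathbb E\Phi(V^{N,\beta,a})=\mathbb E\Big[\sum_{j\in J}\partial_j\Phi\;\mu_j\Big(c_j'-2\int\phi'\,dQ_\gamma\Big)+\sum_{i\in I,\,j\in J}\partial_i\partial_j\Phi\;\mu_i\otimes\mu_j(\omega_\phi^N)\Big]+O_N(1/\beta).\tag{10}$$

**Step 3: the drift term.** Let $\gamma$ be the Brownian geodesic corresponding to $u_j^a$, and write $\Gamma=\Gamma_j^a$. We claim that
$$\int\phi'\,dQ_\gamma=\phi'(r'/N)\,Q_\gamma(r'/N)-\int_{r/N}^{r'/N}\phi''Q_\gamma\,dw\ \longrightarrow\ \int\phi'\,d\Gamma\tag{11}$$
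in $L^1$, with $L^1$ norms bounded uniformly in $N$ and $a$.

Fix $w\in(s_j,t_j)$. By (F4), $\gamma$ passes through a point $(Nw,k)$ with $Nw-k=2N^{2/3}(\Gamma(w)+o(1))$. Also by (F4), almost surely,
$$B_\gamma(Nw)=L(r,m;Nw,k)=(Nw-r)+(k-m)+O(N^{1/3}).$$
So $Q_\gamma(w)\to\Gamma(w)-\Gamma(s_j)$. In the same way $Q_\gamma(r'/N)\to\Gamma(t_j)-\Gamma(s_j)$.

It remains to bound $\|Q_\gamma(w)\|_2$ uniformly. Fix $z\in[r,r']$ and $\epsilon=\pm N^{-1/3}$. Let $\tilde L$ be the last passage value after all Brownian increments over $[r,z]$ are multiplied by $1+\epsilon$. Using $\gamma$ as a competitor gives $\epsilon B_\gamma(z)\le\tilde L-L$.

By Brownian scaling, $\tilde L$ has the law of an ordinary last passage value over horizontal length $r'-r+(2\epsilon+\epsilon^2)(z-r)$. By (F5), the right side of
$$\epsilon\big(B_\gamma(z)-2(z-r)\big)\le\tilde L-L-2\epsilon(z-r)$$
has $L^2$ norm $O(N^{1/3})$. Using both signs of $\epsilon$ gives $\|Q_\gamma(z/N)\|_2=O(1)$, uniformly in $z$ and $a$. This proves (11).

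**Step 4: limits.** Integrate (10) over $[a_0,a_1]$ and let $\beta\to\infty$ with $N$ fixed. The free energies converge to last passage values, and the measures $\mu_i$ concentrate at the geodesics. The drift term converges to its value at the geodesic, because $\sup_\gamma|\int\phi'\,dQ_\gamma|$ is integrable.

Let $\eta_N$ be the supremum of $|\omega_\phi^N-\omega_\phi(\Gamma_i,\Gamma_j^a)|$ over pairs of paths whose weights and coordinates are within $1$ of those of the two Brownian geodesics. Then
$$\limsup_{\beta\to\infty}\big|\mu_i\otimes\mu_j(\omega_\phi^N)-\omega_\phi(\Gamma_i,\Gamma_j^a)\big|\le\eta_N\le4\|\phi\|_\infty.$$
By Lemma 6, $\eta_N\to0$ almost surely for each $a$. Now let $N\to\infty$, using (F4), (11) and dominated convergence. ∎

## 5. Proof of Theorem 1

By truncation and Lemma 5, we may take $\Phi\in C_b^2$.

Let $\Lambda=m^{-1}(\mathbb Z+\theta)\cap[-m,m]$, with $\theta=\frac12$ for $P_0$ and $\theta=0$ for the other problems. Put $f_m(y)=\sup_{|y'-y|\le1/m}f(y')$, and define $g_m$ in the same way. For large $m$, these rewards satisfy (2) with constants independent of $m$. Replace each value $H$ by
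$$H^{(m)}=\frac1m\log\sum_{x,y\in\Lambda}\exp\big(m[g_m(x)+\mathcal L(x,s;y,t)+f_m(y)]\big).$$
For $P_0^a$, use the arguments $x+a\phi(s)$ and $y+a\phi(t)$ inside $\mathcal L$.

The two lattices are disjoint, so Proposition 7 applies, with $c_j=0$. By the chain rule it gives (3) for the values $H^{(m)}$. In that formula each optimal path is replaced by the geodesic between endpoints sampled from the normalized summands. The samples for different problems are independent given $\mathcal L$.

Fix $a$ and let $m\to\infty$. There are $O(m^4)$ summands. Hence $H^{(m)}$ is within $o(1)$ of the lattice maximum. Also, outside an event of conditional probability $O(m^4e^{-\sqrt m})$, the sampled endpoints have objective within $m^{-1/2}$ of that maximum. By (8), this event contributes $o(1)$.

The lattice maximum converges to $H$. The lower bound comes from the lattice points nearest the optimal endpoints. The upper bound comes from (2) and upper semicontinuity. For the same reason, every limit point of near-maximizing endpoints is optimal. By uniqueness and (F2), the corresponding geodesics converge uniformly to the optimal path.

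So the drift terms converge. For almost every $a$, the terms $\omega_\phi$ converge by Lemma 6(ii). The integrand is bounded by a polynomial in $\Xi$, uniformly in $m$ and $a$. Dominated convergence proves (3). ∎

## 6. Finite geodesics

**Proof of Theorem 2.** Let $P_0$ start at $(x,0)$ and $P_j$ at $(x_j,0)$, all with terminal reward $f$ at time $1$. Take $\Phi=H_0F$ and any smooth $\phi$ with $\phi(1)=0$. The pairs are regular when the starting points differ. By uniqueness, two of these paths stay together once they meet. Hence
$$\omega_\phi(\pi_{x_j},\pi_x)=\operatorname{sgn}(x_j-x)\,\phi(\tau_{x,x_j})\,\mathbf 1\{\tau_{x,x_j}\le1\}.$$

By uniqueness and (F2), $x\mapsto\pi_x$ is almost surely continuous at each fixed $x$. Lemmas 5 and 6 then show that the integrand in (3) is continuous in the starting point, away from the $x_j$. This proves the $C^1$ assertion, and gives
$$\phi(0)\,\partial_x\mathbb E[Fh(x)]+2\,\mathbb E\Big[F\int_0^1\phi'\,d\pi_x\Big]=\sum_j\mathbb E[\partial_jF\;\omega_\phi(\pi_{x_j},\pi_x)].$$

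Let $D(t)$ be the left side of (5) minus the right side. The last display says that $\int_0^1\phi'\,dD=0$. Since $\phi'$ is an arbitrary smooth function, $D$ is constant, and $D(0)=0$. For the final formula, take $F=h(x')-\mathbb Eh(x')$ and differentiate from the right. ∎

**Proof of Corollary 3.** Let $P_0$ go from $(x,0)$ to $(y,1)$, and $P_1$ from $(0,0)$ to $(0,1)$. Take $\Phi=H_0(H_1-\mathbb EH_1)$ and $\phi$ affine. Then $\int\phi'\,d\Gamma_0^a$ is deterministic, so its term vanishes. As above, for $xy\ne0$,
$$(\phi(0)\partial_x+\phi(1)\partial_y)\,c(x,y)=-\mathbb E\big[\operatorname{sgn}(x)\phi(\tau^-)+\operatorname{sgn}(y)\phi(\tau^+);\ \text{the geodesics meet}\big].$$
If $\phi(0)=0$, this also holds at $x=0$.

Taking $\phi\equiv1$ gives (a). For $x<0<y$ it gives $c(x,y)=g_2(y-x)$, an instance of the shift invariance of [BGW]. Taking $\phi(t)=t$ then gives the formula in (b). For $x=0$, planarity makes $\tau^+$ nonincreasing in $y$, which gives convexity. ∎

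**Recovering (1).** This paragraph is not used elsewhere. Let $f\in C_c^1$. We use [GQX, Lemma B.3], which states that $\mathbb P(\tau_{x,x'}=1)=0$ for $x\ne x'$.

Repeat Section 5 with $\phi\equiv1$ and moving starting point $a$, with two changes. First, choose the offsets $\theta$ of the moving and the fixed terminal lattices independently and uniformly in $[0,1]$. Second, give each terminal point the reward $f$ at its current position. The terms $c_j'$ in Proposition 7 then produce $\mathbb E[Ff'(\pi_a(1))]$.

Let $y,y'$ be the sampled endpoints for the starts $a,x_j$. If $\tau_{a,x_j}=\infty$, then $\omega_\phi\to0$. If $\tau_{a,x_j}<1$, Lemma 6(i) shows that geodesics from $a$ and $x_j$ to any two points near $\pi_a(1)$ meet. Hence $\omega_\phi=\operatorname{sgn}(x_j-a)+\operatorname{sgn}(y'-y)$ with probability tending to one.

Exchanging tails also shows that $\mathcal L(a,0;\cdot,1)-\mathcal L(x_j,0;\cdot,1)$ is constant near $\pi_a(1)$. So, given $\mathcal L$, the points $y,y'$ are independent and their laws are at total variation distance $o(1)$. The mean of $\operatorname{sgn}(y'-y)$ therefore tends to $0$. What remains is (1), integrated over $a$.

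## 7. Semi-infinite geodesics

We need two more facts.

**(F6)** [RV, §3; BuSS]. Almost surely there is a semi-infinite geodesic in direction $0$ from every point, and any two of them coalesce. From a fixed point it is almost surely unique. The Busemann function $W$, normalized by $W(0,1)=0$, satisfies
$$W(x,s)=\max_y\{\mathcal L(x,s;y,t)+W(y,t)\}\qquad(s<t),$$
and these geodesics restrict to optimal paths for this problem. For fixed $t$, the function $W(\cdot,t)-W(0,t)$ is a two-sided Brownian motion of variance $2$, determined by the landscape after time $t$.

**(F7)** [BGH, Theorem 1.9(b)]. Fix $y_1<y_2$. Consider the set of $x$ for which there are geodesics from $(x,0)$ to $(y_1,1)$ and to $(y_2,1)$ that are disjoint on $(0,1)$. Almost surely this set has Hausdorff dimension $\frac12$.

By Fubini and shear invariance, the set in (F7) almost surely does not contain $0$. Take $y_1=-k$ and $y_2=k$ for $k\in\mathbb N$, and use planarity. It follows that all geodesics from $(0,0)$ to a bounded set at time $1$ share an initial segment.

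Write $\pi=\pi_0$, $\mathcal A(x)=W(x,0)$ and $\Delta_r=\mathcal A(r)-\mathcal A(0)$. By scaling, $\pi(t)\overset d=t^{2/3}\pi(1)$ and $\tau_r\overset d=r^{3/2}\tau_1$.

### 7.1 The law of the coalescence time

We first show that
$$\mathbb E[\tau_r\wedge t]=2\,\mathbb E[\Delta_r\pi_0(t)]=2\,\mathbb E[\Delta_r\pi_r(t)].\tag{12}$$
Let $q(t)$ be either of the last two expressions. Apply (4) on $[0,T]$, with terminal reward $W(\cdot,T)-W(0,T)$, $F=\Delta_r$ and $\phi\in C_c^\infty(0,T)$. It gives $\int\phi'\,dq=\mathbb E\phi(\tau_r)$. Since $T$ is arbitrary, $q(t)-\mathbb E[\tau_r\wedge t]$ is affine on $[0,\infty)$. It vanishes at $0$ and is $o(t)$ at infinity, so it is zero.

**Proof of (6).** On $[0,T]$ with $T>1$, use the same terminal reward and $\phi(t)=1-t/T$. Let $P_0^a$, $P_1$ and $P_2$ start at $(x+a,0)$, $(x,0)$ and $(0,1)$. For $a>0$ the pairs are regular, by Lemma 5. Take
$$\Phi=(H_1-H_2)(H_0-H_1)^2=\mathcal A(x)\,(\mathcal A(x+a)-\mathcal A(x))^2.$$
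Then
$$\partial_0\partial_1\Phi=2(H_0-H_1)-2(H_1-H_2),\qquad\partial_0\partial_2\Phi=-2(H_0-H_1).$$

Let $T\to\infty$ in (3), with $[a_0,a_1]=[0,r]$. The drift term is $O(T^{-1/3})$. By coalescence,
$$\omega_\phi(\Gamma_1,\Gamma_0^a)\to-1,\qquad\omega_\phi(\Gamma_2,\Gamma_0^a)\to-\operatorname{sgn}\pi_{x+a}(1).$$
Now use translation invariance, $\mathbb E\Delta_a=0$ and $\mathbb E\Delta_r^2=2r$. We obtain
$$\operatorname{Cov}\big(\mathcal A(x),(\mathcal A(x+r)-\mathcal A(x))^2\big)=2\int_0^r\mathbb E\big[\Delta_a\,\big(\operatorname{sgn}(x+\pi_a(1))-\operatorname{sgn}x\big)\big]\,da.$$
Integrate in $x$. Since $\int|\operatorname{sgn}(x+y)-\operatorname{sgn}x|\,dx=2|y|$, the integral converges absolutely. By (12),
$$K(r)=4\int_0^r\mathbb E[\Delta_a\pi_a(1)]\,da=2\int_0^r\mathbb E[\tau_a\wedge1]\,da.$$
The integrand is continuous by scaling, and scaling also gives (6). ∎

### 7.2 The constant

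We study the two-time covariance $\rho(s)=\mathbb E[\pi(1)\pi(s)]$. Scaling determines its slope at $s=1$. The equation of motion then shows that its slope at $0$ is twice as large, and relates that slope to the tail of $\tau_r$.

**Step 1: $\rho'(1)=\frac23\sigma^2$.** Let $\frac12\le s<t\le2$ and $d=(t-s)^{2/3}$. For $z\in d\mathbb Z$, let $D_z$ be the absolute displacement at time $t$ of the semi-infinite geodesic from $(z,s)$. It has the law of $d|\pi(1)|$. So $D^*=\sup_zD_z(1+z^2)^{-1/8}$ satisfies
$$\mathbb E(D^*)^8\le Cd^8\sum_{z\in d\mathbb Z}(1+z^2)^{-1}\le Cd^7.$$
The path $\pi$ is trapped between the geodesics from the grid points on either side of $\pi(s)$. Hence $|\pi(t)-\pi(s)|\le d+CD^*(1+|\pi(s)|)$. Hölder's inequality gives $\mathbb E(\pi(t)-\pi(s))^2\le C(t-s)^{7/6}$. Thus, for $s$ near $1$,
$$2\rho(s)=\sigma^2(1+s^{4/3})+O(|s-1|^{7/6}),$$
and the claim follows.

**Step 2: tilted geodesics.** For dyadic $e\in[0,1]$ put
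$$H^e=\max_y\{\mathcal L(0,0;y,1)+ey+W(y,1)\},$$
with maximizer $Y^e$. Let $\pi^e$ be the geodesic from $(0,0)$ to $(Y^e,1)$, followed by a semi-infinite geodesic. Then $\pi^0=\pi$.

On $[0,1]$, $\pi^e$ is the optimal path for the terminal reward $W(y,1)+ey$. On $[1,T]$, it is the optimal path for the initial reward $\mathcal L(0,0;y,1)+ey$ and the terminal reward $W(\cdot,T)-W(0,T)$. Both optimal paths are unique. In both problems the value is $H^e$, up to a term that does not depend on $e$.

The map $e\mapsto Y^e$ is nondecreasing. By uniqueness and coalescence, for $e<e'$ the paths $\pi^e$ and $\pi^{e'}$ either agree everywhere or differ exactly on a bounded open interval containing $1$. On that interval $\pi^e<\pi^{e'}$.

Shear the landscape by $c$ on $[0,1]$, and translate it by $c$ after time $1$. This preserves its law, and turns $\pi^e(t)$ into $\pi^{e+2c}(t)-c(t\wedge1)$. So $Y^e\overset d=Y^0+e/2$, and $\mathbb P(\pi^{e+\epsilon}(s)\ne\pi^e(s))$ does not depend on $e$.

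For $\epsilon=2^{-k}$ define
$$n_\epsilon(s)=\epsilon^{-1}\mathbb P(\pi^\epsilon(s)\ne\pi(s)),\qquad\nu(s)=\#\{\pi^e(s):e\in[0,1]\text{ dyadic}\}-1.$$
Then $n_\epsilon(s)$ is the mean number of changes of $\pi^e(s)$ along the grid $\epsilon\mathbb Z\cap[0,1]$. Hence
$$n_\epsilon(s)\uparrow n(s):=\mathbb E\nu(s)\in[0,\infty].$$
The count $\nu$ is nondecreasing on $[0,1]$ and nonincreasing on $[1,\infty)$. It tends to $\nu(1)$ as $s\to1$. By monotone convergence, $n$ has the same properties.

Finally, $F_\epsilon=(H^\epsilon-H^0)/\epsilon$ lies in $[Y^0,Y^\epsilon]$. Since $\mathbb E(Y^\epsilon-Y^0)=\epsilon/2$ and all moments are bounded, $F_\epsilon\to\pi(1)$ in $L^2$.

**Step 3: the equation of motion on both sides of time $1$.** Let $\rho_\epsilon(s)=\mathbb E[F_\epsilon\pi(s)]$. On the event $\{Y^\epsilon\neq Y^0\}$, let $(S_-,S_+)$ be the interval on which $\pi^\epsilon>\pi$.

Apply (4) on $[1,T]$ with $F=F_\epsilon$ and $\phi\in C_c^\infty(1,T)$. This gives
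$$2\int\phi'\,d\rho_\epsilon=\epsilon^{-1}\mathbb E[\phi(S_+);\,Y^\epsilon\ne Y^0]=\int\phi'\,n_\epsilon\,ds.$$
So $2\rho_\epsilon'-n_\epsilon$ is constant on $(1,\infty)$, as a distribution. The constant is zero, because $n_\epsilon(s)\to0$ and $\rho_\epsilon(s)=O(s^{2/3})$ as $s\to\infty$. Letting $\epsilon\to0$,
$$2(\rho(s)-\rho(1))=\int_1^sn(u)\,du,\qquad s\ge1.$$
By Step 1, $n(1)=2\rho'(1)=\frac43\sigma^2$. In particular $\nu(1)$ is integrable. By (F7), $\nu(s)=0$ for all small $s$, so $n(0+)=0$.

Next apply (4) on $[0,1]$ with $\phi\in C_c^\infty(0,1)$:
$$2\int\phi'\,d\rho_\epsilon=\epsilon^{-1}\mathbb E[\phi(S_-);\,Y^\epsilon\ne Y^0]=-\int\phi'\,n_\epsilon\,ds.$$
Letting $\epsilon\to0$, we find a constant $\kappa$ such that
$$2\rho(s)=\kappa s-\int_0^sn(u)\,du,\qquad0\le s\le1.\tag{13}$$
Differentiating from the left at $s=1$ gives
$$\kappa=2\rho'(1)+n(1)=\tfrac83\sigma^2.$$

**Step 4: moving the starting point.** Fix $s\in(0,1)$. Choose a smooth nonincreasing $\phi$ with $\phi(0)=1$ and $\phi=0$ on $[s,1]$. Apply (3) on $[0,1]$ with $\Phi=H_0F_\epsilon$, where $P_0^a$ starts at $(a,0)$ and has terminal reward $W(\cdot,1)$. This gives
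$$\mathbb E[F_\epsilon\Delta_r]+2\int_0^r\mathbb E\Big[F_\epsilon\int\phi'\,d\pi_a\Big]da=\frac1\epsilon\int_0^r\mathbb E\big[\omega_\phi(\pi^\epsilon,\pi_a)-\omega_\phi(\pi,\pi_a)\big]da.$$
If $\pi^\epsilon(s)=\pi(s)$, the two paths agree on $[0,s]$ and the two values of $\omega_\phi$ are equal. So the right side is at most $4r\,n(s)$ in absolute value.

Let $\epsilon\to0$, then divide by $r$ and let $r\to0$. As $a\to0$, the path $\pi_a$ converges to $\pi$ uniformly on $[0,1]$, with bounded moments. Therefore
$$\limsup_{r\downarrow0}\Big|\frac1r\mathbb E[\pi(1)\Delta_r]+2\int\phi'\,d\rho\Big|\le4n(s).$$
By (13), $-2\int\phi'\,d\rho\in[\kappa-n(s),\kappa]$. Let $s\downarrow0$ and use (12) to get
$$\lim_{r\downarrow0}\frac{\mathbb E[\tau_r\wedge1]}r=2\kappa=\frac{16}3\sigma^2.$$
By scaling, for fixed $r$,
$$\int_0^t\mathbb P(\tau_r>u)\,du\sim\frac{16}3\sigma^2r\,t^{1/3}\qquad(t\to\infty).$$
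The integrand is monotone, so the monotone density theorem gives (7). This completes the proof of Theorem 4. ∎
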